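\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm,a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbf R}
\newcommand{\T}{\mathbf T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\dD}{\mathrm d}
\newcommand{\xp}{x_\parallel}
\newcommand{\vp}{v_\parallel}
\newcommand{\lla}{\langle}
\newcommand{\rra}{\rangle}

\title[Anisotropic Boltzmann-Gibbs relaxation by a bounded corrector]
{Anisotropic Boltzmann-Gibbs relaxation of magnetized Vlasov-Fokker-Planck
equations by a bounded corrector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Herda and Rodrigues on the rate at which
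solutions of a strongly magnetized Vlasov-Fokker-Planck equation reach equilibrium
along magnetic field lines. We test the equation against the solution and against
its image by one explicit bounded operator. This operator acts only on the parallel
variables, so the perpendicular dynamics cancels exactly. No spatial derivative of
the solution is estimated and no parameter has to be tuned. The electric potential
needs to be Lipschitz rather than $W^{2,\infty}$.

\medskip
\noindent\textsc{MSC subject classifications:} 35Q83, 35Q84, 82D10.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Plasma models often replace the electron density with a Boltzmann-Gibbs density,
proportional to the exponential of the electric potential. When the magnetic field
dominates collisions, this is correct only along each field line, and the
proportionality factor follows its own dynamics across the lines. Herda and
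Rodrigues \cite{HR} made this picture rigorous for an external electric field, and
quantified it through anisotropic hypocoercive estimates. Our purpose is to show
that their rates follow from an elementary $L^2$ computation.

\subsection{The kinetic model and its approximation}

Let $\T=\R/\mathbf Z$, $\sigma\in\{-1,1\}$ and $|\alpha|<1$. We split positions and
velocities as $x=(x_\perp,\xp)\in\T^2\times\T$ and $v=(v_\perp,\vp)\in\R^2\times\R$,
and write $v^\perp=(-v_2,v_1,0)$. Given a potential $\phi$, we set $V=\sigma\phi$ and
consider
\begin{equation}\label{VFP}
\eps\,\partial_tf^\eps+v\cdot\nabla_xf^\eps-\nabla_xV\cdot\nabla_vf^\eps
-\frac{\sigma}{\eps}\,v^\perp\cdot\nabla_vf^\eps
=\frac1{\eps^\alpha}\operatorname{div}_v(vf^\eps+\nabla_vf^\eps).
\end{equation}
Solutions are understood in the sense of distributions. A bar denotes the average
along field lines, $\overline g=\int_\T g\,\dD\xp$, and
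\[
M(v)=\frac{e^{-|v|^2/2}}{(2\pi)^{3/2}},\qquad
n^\eps=\int_{\R^3}f^\eps\,\dD v,\qquad
N^\eps=\overline{n^\eps},\qquad Z=\overline{e^{-V}}.
\]
The anisotropic Boltzmann-Gibbs approximation is
$f^\eps\approx N^\eps e^{-V}M/Z$. The limiting equation for $N^\eps$ is
\begin{equation}\label{GC}
\partial_tN+\operatorname{div}_{x_\perp}
\big(N(\nabla_{x_\perp}\widetilde\phi)^\perp\big)=0,
\qquad \widetilde\phi=-\sigma\ln Z.
\end{equation}

\subsection{Main analytical results}

We take as the main theorem of \cite{HR} its quantitative one, stated there as
Theorem~1.4 and in full as Theorem~4.5. The following statement contains both.
They assume $\phi\in W^{2,\infty}(\T^3)$. We abbreviate
$X=L^2(M^{-1}(v)\,\dD x\,\dD v)$.

\begin{theorem}[Convergence rates]\label{th:rates}
Let $\phi\in W^{1,\infty}(\T^3)$. For any $\eps>0$ and $f_0\in X$,
Equation~\eqref{VFP} has a unique solution starting from $f_0$ such that
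$f^\eps\in\cC(\R_+;X)$ and $M\nabla_v(f^\eps/M)\in L^2(\R_+;X)$. There is a constant
$C$, depending only on $\|\phi\|_{W^{1,\infty}}$, such that for all $\eps\in(0,1)$
\begin{align}
\|f^\eps-n^\eps M\|_{L^2(\R_+;X)}
&\le C\,\|f_0\|_X\,\eps^{\frac{1+\alpha}2},\label{rate1}\\
\|n^\eps-N^\eps e^{-V}/Z\|_{L^2(\R_+\times\T^3)}
&\le C\,\|f_0\|_X\,\eps^{\frac{1-|\alpha|}2}.\label{rate2}
\end{align}
In particular,
$\|f^\eps-N^\eps e^{-V}M/Z\|_{L^2(\R_+;X)}
\le2C\,\|f_0\|_X\,\eps^{\frac{1-|\alpha|}2}$.
\end{theorem}

Estimate \eqref{rate1} is the usual energy estimate, and the difficulty lies in
\eqref{rate2}. The only earlier proof that we know is that of \cite{HR}, which
builds on the $H^1$ methods of H\'erau \cite{Herau07} and Villani \cite{Villani}.
It uses a functional with seven terms, involving six constants and six powers of
$\eps$ that must satisfy systems of inequalities. It also uses time weights for
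hypoelliptic regularization, commutators containing the Hessian of $\phi$, and a
separate treatment of the initial layer. We replace all of this with
Lemma~\ref{l:Q} and Proposition~\ref{p:key}.

The idea of pairing a current with an antiderivative of a density is classical. It
is Kawashima's compensating function \cite{Kawashima}, and it underlies the $L^2$
hypocoercivity of H\'erau \cite{Herau06}, Dolbeault, Mouhot and Schmeiser \cite{DMS}
and Duan \cite{Duan}. Karaki \cite{Karaki} applied it with a magnetic field, which
is treated there as a bounded perturbation, so that the constants depend on its
size. For a linearized self-consistent model, Bedrossian and Wang \cite{BW} obtained
decay of the $\xp$-dependent modes from a Volterra equation. What we add is that,
\emph{if moments are taken in $\vp$ only}, the classical pairing is an exact
invariant of the perpendicular motion.

As a complement, we also recover the other linear result of \cite{HR}, its
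Theorem~1.3. We do so for all integrable data and without using the free energy.

\begin{theorem}[Limiting dynamics]\label{th:limit}
Let $\phi\in W^{1,1}_{loc}(\R_+;L^\infty(\T^3))$ with
$\nabla_x\phi\in L^\infty_{loc}(\R_+;L^\infty(\T^3))$, and let
$f_0\in L^1(\T^3\times\R^3)$. Then \eqref{VFP} has a unique solution
$f^\eps\in\cC(\R_+;L^1(\T^3\times\R^3))$ starting from $f_0$. Along some sequence
$\eps\to0$, it converges to $Ne^{-V}M/Z$ weakly in
$L^1((0,T)\times\T^3\times\R^3)$ for all $T$, where
$N\in L^\infty(\R_+;L^1(\T^2))$ solves \eqref{GC} with initial datum
$\iint f_0\,\dD\xp\dD v$.
\end{theorem}

The bound on $\nabla_x\phi$ is absent from the statement in \cite{HR}. It gives a
meaning to the force term, and the proof there uses it implicitly when taking weak
$L^1$ limits in $n^\eps\nabla_{x_\perp}\phi$. The well-posedness of the nonlinear
reduced models \cite[Theorems~1.1 and~1.2]{HR} is a separate question, which we do
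not address. No result of \cite{HR} is used in our proofs.

\subsection*{Structure of the paper}

Section~\ref{s:formal} motivates the corrector. Theorem~\ref{th:rates} is proved in
Sections~\ref{s:apriori} and~\ref{s:hypo}, with the standard functional analysis
given in Appendix~\ref{a:L2}. Section~\ref{s:weak} and Appendix~\ref{a:L1} serve
only for Theorem~\ref{th:limit}. Section~\ref{s:ext} contains further comments.

\section{Heuristic considerations}\label{s:formal}

From now on we drop the superscript $\eps$ when it is not needed, and set
\[
\nu=\eps^{-\alpha},\qquad L=\Delta_v-v\cdot\nabla_v,\qquad
\cT=v_\perp\cdot\nabla_{x_\perp}-\frac\sigma\eps\,v^\perp\cdot\nabla_v.
\]
For a time-independent potential, $f$ solves \eqref{VFP} if and only if $h=e^Vf/M$
solves
\begin{equation}\label{model}
\eps\,\partial_th+\vp\partial_{\xp}h+\cT h=\nu Lh+S
\end{equation}
with $S=\nabla_xV\cdot\nabla_vh$. The energy estimate controls $\nabla_vh$, hence
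$S$. We may therefore regard the electric force as a source.

It remains to control the variations of the density along field lines. If one
integrates \eqref{model} over all velocities, the parallel momentum equation
contains perpendicular derivatives of second moments, which an antiderivative in
$\xp$ cannot absorb. We avoid these by integrating over $\vp$ only. With $M_1$ the
standard Gaussian density on $\R$, let
\begin{equation}\label{moments}
\rho=\int_\R h\,M_1(\vp)\,\dD\vp,\qquad j=\int_\R \vp h\,M_1(\vp)\,\dD\vp.
\end{equation}
These functions still depend on $v_\perp$. Up to terms that vanish with $\nabla_vh$,
they satisfy
\[
(\eps\partial_t+\cT)\rho+\partial_{\xp}j\approx0,\qquad
(\eps\partial_t+\cT)j+\partial_{\xp}\rho\approx0.
\]
The same skew-symmetric operator $\cT$ acts on both unknowns, and it commutes with
$\partial_{\xp}$. It therefore drops out when we differentiate in time the scalar
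product of $j$ with an $\xp$-antiderivative of $\rho-\overline\rho$. What is left is
the computation for a one-dimensional wave equation.

\section{Mathematical justification of the limiting process}\label{s:maths}

\subsection{\textit{A priori} estimates}\label{s:apriori}

Let $H$ be the real space $L^2(M(v)\,\dD x\,\dD v)$, with norm $\|\cdot\|$ and scalar
product $\lla\cdot,\cdot\rra$, and let $W=\{h\in H:\nabla_vh\in H\}$ with its natural
norm. We denote by $W_m\subset W$ the subspace of trigonometric polynomials of degree
at most $m$ in $x$, with coefficients depending on $v$. We denote by
$\cP_m\subset W_m$ the dense subspace of those that are polynomial in $v$. For
$g,h\in W$ we have the standard Gaussian formulas
\begin{gather}
\lla v_ig,h\rra=\lla\partial_{v_i}g,h\rra+\lla g,\partial_{v_i}h\rra,
\qquad \|\,|v|\,h\|\le C\|h\|_W,\label{gauss}\\
\Big\|h-\int_{\R^3}hM\,\dD v\Big\|\le\|\nabla_vh\|.\label{poincare}
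\end{gather}
In particular, $\lla\vp\partial_{\xp}g,h\rra$ and $\lla\cT g,h\rra$ define continuous
skew-symmetric forms on $W_m$.

The next lemma only says that the formal energy computations are legitimate. It is
proved in Appendix~\ref{a:L2}.

\begin{lemma}\label{l:chain}
Let $S\in L^2(0,T;H)$, and let $h\in L^2(0,T;W)$ solve \eqref{model} with initial
datum in $H$. Then $h\in\cC([0,T];H)$ and
\begin{equation}\label{energy}
\frac\eps2\frac{\dD}{\dD t}\|h\|^2+\nu\|\nabla_vh\|^2=\lla S,h\rra.
\end{equation}
If moreover $h$ takes values in some $W_m$, and $Q$ is a bounded symmetric operator
on $H$ that is bounded on $W$ and commutes with translations in $x$, then
\begin{equation}\label{chain}
\frac\eps2\frac{\dD}{\dD t}\lla h,Qh\rra
=\lla\vp h,\partial_{\xp}Qh\rra-\lla\cT h,Qh\rra
-\nu\lla\nabla_vh,\nabla_vQh\rra+\lla S,Qh\rra.
\end{equation}
\end{lemma}

\begin{lemma}\label{l:energy}
Let $V\in W^{1,\infty}(\T^3)$ and $h_0\in H$. Equation~\eqref{model} with
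$S=\nabla_xV\cdot\nabla_vh$ has a unique solution $h\in L^2_{loc}(\R_+;W)$ starting
from $h_0$. It belongs to $\cC(\R_+;H)$ and, with $C$ depending only on
$\|V\|_{L^\infty}$,
\begin{equation}\label{apriori}
\sup_{t\ge0}\|h(t)\|^2\le C\|h_0\|^2,\qquad
\int_0^\infty\|\nabla_vh\|^2\,\dD t\le C\,\eps^{1+\alpha}\|h_0\|^2.
\end{equation}
\end{lemma}

\begin{proof}
The equation for $u=e^{-V/2}h$ is \eqref{model} with source
\begin{equation}\label{source}
S=\nabla_xV\cdot\big(\nabla_vu-\tfrac12vu\big).
\end{equation}
By \eqref{gauss}, this source lies in $L^2_{loc}(\R_+;H)$ and $\lla S,u\rra=0$. Hence
$u$ is continuous, and \eqref{energy} gives
\[
\|u(t)\|^2+2\eps^{-1-\alpha}\int_0^t\|\nabla_vu\|^2\,\dD s=\|u(0)\|^2.
\]
This proves \eqref{apriori} and uniqueness. Existence follows from the Galerkin
method, see Appendix~\ref{a:L2}.
\end{proof}

\subsection{Anisotropic hypocoercive estimate}\label{s:hypo}

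For $g\in H$, let $\partial^{-1}g$ be the primitive of $g-\overline g$ with respect to
$\xp$ that has zero average along field lines. It multiplies the $k$-th Fourier mode
in $\xp$ by $(2\pi ik)^{-1}$ if $k\ne0$, and by $0$ if $k=0$. Thus $\partial^{-1}$ is
skew-symmetric and $\|\partial^{-1}g\|\le\|g-\overline g\|\le\|g\|$. With $\rho$ and
$j$ as in \eqref{moments}, viewed as elements of $H$, we define
\[
Qh=\vp\,\partial^{-1}\rho-\partial^{-1}j,\qquad
R=\|\rho-\overline\rho\|,\qquad D=\|\nabla_vh\|.
\]

\begin{lemma}\label{l:Q}
The operator $Q$ is symmetric on $H$, has norm at most one and commutes with
translations in $x$. For $h\in W$,
\begin{gather}
\|Qh\|\le R+D,\qquad\|\nabla_vQh\|\le R+D,\label{Q1}\\
\lla\vp h,\partial_{\xp}Qh\rra\ge R^2-D(R+D).\label{Q2}
\end{gather}
For $h\in W_m$,
\begin{equation}\label{Q3}
\lla\cT h,Qh\rra=0.
\end{equation}
\end{lemma}

\begin{proof}
Commutation with translations is clear. If $h'$ has moments $\rho',j'$, then
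$\lla h',Qh\rra=\lla j',\partial^{-1}\rho\rra+\lla j,\partial^{-1}\rho'\rra$, which is
symmetric. Since $1$ and $\vp$ are orthonormal in $L^2(M_1\dD\vp)$,
\[
\|Qh\|^2=\|\partial^{-1}\rho\|^2+\|\partial^{-1}j\|^2\le R^2+\|j\|^2
\le\|\rho\|^2+\|j\|^2\le\|h\|^2.
\]
Integration by parts gives $j=\int\partial_{\vp}h\,M_1\dD\vp$, so $\|j\|\le D$ and
the first bound of \eqref{Q1} follows. The second follows from
$\partial_{\vp}Qh=\partial^{-1}\rho$ and $\nabla_{v_\perp}Qh=Q\nabla_{v_\perp}h$.

Next, $\partial_{\xp}Qh=\vp(\rho-\overline\rho)-(j-\overline j)$. By \eqref{gauss},
\[
\lla\vp h,\partial_{\xp}Qh\rra
=\lla h,\rho-\overline\rho\rra
+\lla\partial_{\vp}h,\vp(\rho-\overline\rho)\rra
-\lla j,j-\overline j\rra
\ge R^2-DR-D^2,
\]
which is \eqref{Q2}.

Finally, $Q$ acts only on $(\xp,\vp)$ and $\cT$ acts only on $(x_\perp,v_\perp)$, so
they commute on $\cP_m$. There,
$\lla\cT h,Qh\rra=\lla\cT Qh,h\rra=-\lla Qh,\cT h\rra$. This gives \eqref{Q3} on
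$\cP_m$, hence on $W_m$ by density.
\end{proof}

\begin{proposition}\label{p:key}
Let $S\in L^2(0,T;H)$, and let $h\in L^2(0,T;W)$ solve \eqref{model} with initial
datum in $H$. Then
\begin{equation}\label{key}
\int_0^TR^2\,\dD t\le\eps\big(\|h(0)\|^2+\|h(T)\|^2\big)
+3\int_0^T\big((1+\nu)D+\|S\|\big)^2\,\dD t.
\end{equation}
\end{proposition}

\begin{proof}
Truncating Fourier series in $x$ commutes with \eqref{model}, and every term of
\eqref{key} converges when the truncation is removed. We may thus assume that $h$
takes values in $W_m$. Set $G=(1+\nu)D+\|S\|$, so that $D\le G$. Inserting
\eqref{Q1}, \eqref{Q2} and \eqref{Q3} in \eqref{chain} gives
\[
\frac\eps2\frac{\dD}{\dD t}\lla h,Qh\rra\ \ge\ R^2-G(R+D)\ \ge\
\frac12R^2-\frac32G^2.
\]
Integrate in time and use $|\lla h,Qh\rra|\le\|h\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rates}]
Below, $C$ depends only on $\|\phi\|_{W^{1,\infty}}$. Apply Lemma~\ref{l:energy} to
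$h_0=e^Vf_0/M$, which satisfies $\|h_0\|\le C\|f_0\|_X$. This gives existence and
uniqueness. Let $r=\int hM\,\dD v=e^Vn$. By \eqref{poincare},
\[
\|f-nM\|_X=\|e^{-V}(h-r)\|\le CD,
\]
so \eqref{rate1} follows from \eqref{apriori}.

Next, put $w=r-\overline r$. It is the Gaussian average of $\rho-\overline\rho$ over
$v_\perp$, so $\|w\|_{L^2(\T^3)}\le R$. Since $N=\overline{e^{-V}w}+Z\,\overline r$,
\[
n-Ne^{-V}/Z=e^{-V}\Big(w-\overline{e^{-V}w}/Z\Big),
\qquad\text{hence}\qquad
\|n-Ne^{-V}/Z\|_{L^2(\T^3)}\le CR.
\]
Now $\|S\|\le CD$, so \eqref{key} and \eqref{apriori} yield
\[
\int_0^\infty R^2\,\dD t
\le C\big(\eps+(1+\eps^{-\alpha})^2\eps^{1+\alpha}\big)\|h_0\|^2
=C\big(3\eps+\eps^{1+\alpha}+\eps^{1-\alpha}\big)\|h_0\|^2.
\]
For $\eps<1$ the last bracket is at most $5\eps^{1-|\alpha|}$, which proves
\eqref{rate2}. The final claim follows from the triangle inequality.
\end{proof}

\subsection{Weak compactness arguments}\label{s:weak}

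Here $\phi$ may depend on time. We use the following bounds, proved in
Appendix~\ref{a:L1}.

\begin{lemma}\label{l:L1}
Under the assumptions of Theorem~\ref{th:limit}, Equation~\eqref{VFP} has a unique
solution $f^\eps\in\cC(\R_+;L^1)$ starting from $f_0$, and
$\|f^\eps(t)\|_{L^1}\le\|f_0\|_{L^1}$. If $f_0\in X$, then for any $T$, with $C_T$
independent of $\eps$,
\[
\|f^\eps\|_{L^\infty(0,T;X)}
+\eps^{-\frac{1+\alpha}2}\|f^\eps-n^\eps M\|_{L^2(0,T;X)}\le C_T\|f_0\|_X.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:limit}]
Assume first that $f_0\in X$. By Lemma~\ref{l:L1}, any sequence $\eps\to0$ has a
subsequence along which $f^\eps$ converges to some $nM$, weakly in $L^2(0,T;X)$ for
all $T$. Moreover
\begin{equation}\label{current}
\nu\int_{\R^3}vf^\eps\,\dD v=O(\eps^{\frac{1-\alpha}2})
\quad\text{in }L^2((0,T)\times\T^3).
\end{equation}
By a cut-off argument, the weak formulation
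\[
\int f_0\,\chi(0)+\int_0^\infty\!\!\int
f^\eps\big(\partial_t\chi+\eps^{-1}A\chi\big)=0,
\qquad A=\vp\partial_{\xp}+\cT-\nabla_xV\cdot\nabla_v+\nu L,
\]
holds for smooth $\chi$ that are compactly supported in $t\ge0$ and polynomial in
$v$.

For $\chi=\eps\,\vp\psi(t,x)$ we have
$\eps^{-1}A\chi=\vp\,v\cdot\nabla_x\psi-\psi\,\partial_{\xp}V-\nu\vp\psi$. By
\eqref{current}, the limit is $\partial_{\xp}n+n\,\partial_{\xp}V=0$. Hence
$n=Ne^{-V}/Z$ with $N=\overline n$.

For $\psi=\psi(t,x_\perp)$, take the classical guiding-center test function
$\chi=\psi-\sigma\eps\,v^\perp\cdot\nabla_x\psi$. The terms of order $\eps^{-1}$
cancel, and
\[
\eps^{-1}A\chi=-\sigma\,(v\cdot\nabla_x)(v^\perp\cdot\nabla_x\psi)
+(\nabla_{x_\perp}\phi)^\perp\cdot\nabla_{x_\perp}\psi
+\sigma\nu\,v^\perp\cdot\nabla_x\psi.
\]
The first term has zero Gaussian mean, because $\int v\otimes v^\perp M\,\dD v$ is
skew-symmetric. The last does not contribute to the limit, by \eqref{current}. Since
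$\overline{n\nabla_{x_\perp}\phi}=N\nabla_{x_\perp}\widetilde\phi$, we obtain the
weak form of \eqref{GC} with the stated initial datum.

For general $f_0$, choose $f_0^k\in X$ converging to $f_0$ in $L^1$. By diagonal
extraction, the corresponding solutions converge weakly, for every $k$, along a
single sequence $\eps\to0$. Call their limits $N^ke^{-V}M/Z$. The $L^1$ bound of
Lemma~\ref{l:L1}, applied to differences, is uniform in $\eps$ and $t$. It shows that
$N^k$ converges to some $N$ in $L^\infty(\R_+;L^1(\T^2))$, and that $f^\eps$ converges
weakly to $Ne^{-V}M/Z$. The linear equation \eqref{GC} has locally bounded
coefficients, so it passes to the limit in $k$.
\end{proof}

\section{Extensions and perspectives}\label{s:ext}

\subsubsection*{The magnetic field}
The factor $\sigma/\eps$ in $\cT$ plays no role in the proof of
Theorem~\ref{th:rates}. The theorem thus holds, with the same constant, for a uniform
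magnetic field of any strength. On the other hand, \eqref{Q3} relies on the field
lines being straight.

\subsubsection*{Other collision operators}
We used Fokker-Planck dissipation to control the source $\nabla_xV\cdot\nabla_vh$. A
relaxation operator gives no such control, so that case would require a further
argument when $V$ is not constant.

\subsubsection*{Regularization}
The functional of \cite{HR} also yields weighted bounds on $\nabla_xh$ at positive
times. These are intermediate results there. Our argument neither needs nor provides
them.

\appendix

\section{Square-integrable solutions}\label{a:L2}

The arguments here are standard, in the spirit of \cite[Appendix~A]{Degond}. We use
the Lions-Magenes lemma \cite[Chapter~III, Lemma~1.2]{Temam} in polarized form. Let
$E\subset F\subset E'$ be a Gelfand triple of Hilbert spaces, and let
$g,h\in L^2(0,T;E)$ have time derivatives in $L^2(0,T;E')$. Then
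$g,h\in\cC([0,T];F)$, and $\lla g,h\rra$ is absolutely continuous with derivative
$\lla g',h\rra+\lla h',g\rra$.

\begin{proof}[Proof of Lemma~\ref{l:chain}]
Suppose first that $h$ takes values in $W_m$. By \eqref{gauss}, the operators
$\vp\partial_{\xp}$, $\cT$ and $L$ are bounded from $W_m$ to $W_m'$, and
$\lla Lg,h\rra=-\lla\nabla_vg,\nabla_vh\rra$. The equation therefore gives
$\partial_th\in L^2(0,T;W_m')$. Being symmetric and bounded on $W_m$, the operator
$Q$ extends to $W_m'$. The Lions-Magenes lemma gives
$\frac{\dD}{\dD t}\lla h,Qh\rra=2\lla\partial_th,Qh\rra$, which is \eqref{chain}. When
$Q$ is the identity, both transport terms vanish and we get \eqref{energy}.

In general, let $h_m$ and $S_m$ be the Fourier truncations of $h$ and $S$. Applying
\eqref{energy} to $h_m-h_l$ gives
\[
\sup_{[0,T]}\|h_m-h_l\|^2\le\|(h_m-h_l)(0)\|^2
+\frac2\eps\int_0^T\|S_m-S_l\|\,\|h_m-h_l\|\,\dD t.
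\]
Hence $h_m\to h$ in $\cC([0,T];H)$, and the time-integrated form of \eqref{energy}
passes to the limit.
\end{proof}

\begin{proof}[Existence in Lemma~\ref{l:energy}]
Project the equation \eqref{model}, \eqref{source} for $u$, and its initial datum,
orthogonally onto the finite-dimensional space of elements of $\cP_m$ of degree at
most $m$ in $v$. The resulting linear differential equations obey the energy identity
found in the proof of Lemma~\ref{l:energy}. Their solutions are thus bounded in
$L^2(0,T;W)$ for every $T$. A weak limit point satisfies the weak formulation,
initial datum included, against products of a smooth function of time and an element
of any $\cP_m$. By density it does so for elements of $W_m$, and then, by Fourier
expansion in $x$, for all smooth compactly supported test functions.
\end{proof}

\section{Integrable solutions}\label{a:L1}

\begin{proof}[Proof of Lemma~\ref{l:L1}]
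Fix $\eps$. When $\phi=0$, \eqref{VFP} is the forward equation of a linear stochastic
differential equation, whose transition semigroup $P_t$ has a Gaussian kernel. Divide
positions by $t^{3/2}$ and velocities by $t^{1/2}$. Then the covariance of the kernel
tends to a positive definite matrix as $t\to0$, and the derivative of its mean with
respect to the initial velocity is $O(t^{-1/2})$. Differentiating the kernel gives the
classical bound (see also \cite{Lunardi})
\[
\|\nabla_vP_t\psi\|_{L^\infty}\le C_\eps\,t^{-1/2}\|\psi\|_{L^\infty},
\qquad 0<t\le1.
\]
Testing against $P_{t-s}\psi$ shows that $f\in\cC(\R_+;L^1)$ solves \eqref{VFP} if and
only if
\[
f(t)=P_t^*f_0+\frac1\eps\int_0^t
P^*_{t-s}\operatorname{div}_v\big(f(s)\nabla_xV(s)\big)\,\dD s.
\]
Since $t^{-1/2}$ is integrable near zero, Picard iteration gives existence and
uniqueness. It also shows that $f$ is stable in $\cC([0,T];L^1)$ under bounded almost
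everywhere convergence of $\nabla_xV$. By mollification and Fatou's lemma, it
therefore suffices to prove the bounds for smooth $\phi$, with $C_T$ depending only on
$T$ and the norm of $\phi$ in $W^{1,1}(0,T;L^\infty)$.

For smooth $\phi$, the $L^1$ bound is dual to the maximum principle for the backward
Kolmogorov equation. If $f_0\in X$, the equation for $u=e^{V/2}f/M$ is \eqref{model}
with $\frac\eps2u\,\partial_tV$ added to the source \eqref{source}. The construction of
Appendix~\ref{a:L2} still applies. It produces the same solution $f$, because
$X\subset L^1$. Now \eqref{energy} gives
\[
\frac{\dD}{\dD t}\|u\|^2+2\eps^{-1-\alpha}\|\nabla_vu\|^2
\le\|\partial_tV\|_{L^\infty(\T^3)}\|u\|^2,
\]
and we conclude by the Gronwall lemma and \eqref{poincare}.
\end{proof}

\end{document}
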